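# A short proof, and a correction, of the Brown measure theorem for triangular elliptic deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi, Yin and Zhong described the Brown measure of $x+g_{\alpha,\beta,\gamma}$, where $g_{\alpha,\beta,\gamma}$ is triangular elliptic and $x$ is free from it and possibly unbounded. We give a short proof based on one observation: an identity that holds for all admissible $\gamma$ forces the Cauchy transform at $\gamma=0$ to be Lipschitz. For $\alpha=\beta$ we recover their theorem in full and prove Zhong's conjecture that the transport map is a homeomorphism. For $\alpha\ne\beta$ we show that their explicit formulas are false under the stated hypotheses, and we prove them when $x$ commutes with the diagonal algebra. We prove their remaining assertions, and a corrected push-forward theorem, without that assumption.

## 1. Introduction

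### Setting

Let $(\mathcal A,\phi)$ be a von Neumann algebra with a faithful normal tracial state. Let $\mathcal B=L^\infty[0,1]\subset\mathcal A$, with $\phi|_{\mathcal B}=\int_0^1$, and let $E$ be the trace-preserving expectation onto $\mathcal B$. For $\alpha,\beta>0$ put

$$r=\sqrt{\alpha\beta},\qquad t=\frac{\alpha-\beta}{\log\alpha-\log\beta},$$

with $t=\alpha$ if $\alpha=\beta$. Then $r\le t$, with equality only if $\alpha=\beta$. Define

$$Kf(u)=\alpha\int_u^1f+\beta\int_0^uf,\qquad K^{\mathsf T}f(u)=\alpha\int_0^uf+\beta\int_u^1f .$$

For $|\gamma|\le r$, the *triangular elliptic operator* $g=g_\gamma=g_{\alpha,\beta,\gamma}$ of [BSS] has $\mathcal B$-valued free $*$-cumulants of order two only. They are

$$E(gfg^*)=Kf,\quad E(g^*fg)=K^{\mathsf T}f,\quad E(gfg)=\gamma\phi(f),\quad E(g^*fg^*)=\bar\gamma\phi(f).$$

If $\alpha=\beta$ we also allow $\mathcal B=\mathbb C$. Then $g_\gamma$ is a twisted elliptic operator, and $g_0=c_t$ is circular of variance $t$.

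Throughout, $x$ is affiliated with $\mathcal A$, $\phi(\log^+|x|)<\infty$, and $\mathcal C=W^*(\mathcal B,x)$ is free over $\mathcal B$ from each $W^*(\mathcal B,g_\gamma)$. Missing members of the family $(g_\gamma)$ can be adjoined by a free product over $\mathcal B$.

The Brown measure of $y$ is $\mu_y=\pi^{-1}\bar\partial\partial U_y$, where $U_y(\lambda)=\phi(\log|\lambda-y|^2)$. We abbreviate $\mu_{x+g_\gamma}$ to $\mu_\gamma$. For $\lambda\in\mathbb C$ and $v>0$ write

$$a=\lambda-x,\quad h=a^*a+v,\quad k=aa^*+v,\quad D(\lambda,v)=\phi(h^{-1}),\quad P(\lambda,v)=\phi(a^*k^{-1}).$$

Let $\Xi=\{\lambda:\phi(|\lambda-x|^{-2})>1/t\}$. For $\lambda\in\Xi$, define $s(\lambda)>0$ by $D(\lambda,s(\lambda)^2)=1/t$. For $\lambda\notin\Xi$, put $s(\lambda)=0$ and $P(\lambda,0)=\phi(a^{-1})$.

### Previous results

Belinschi, Yin and Zhong [BYZ] assert the following.

* **(I)** The measure $\mu_0$ is absolutely continuous. Its density is at most $1/(\pi t)$ and is strictly positive on $\Xi$.
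* **(II)** We have $\mu_0=\mu_{x+c_t}$. The support is $\overline\Xi$, and the density on $\Xi$ is
$$\rho(\lambda)=\frac1\pi\left(v\,\phi(h^{-1}k^{-1})+\frac{|\phi(ah^{-2})|^2}{\phi(h^{-2})}\right),\qquad v=s(\lambda)^2.$$
* **(III)** The measure $\mu_\gamma$ is the push-forward of $\mu_0$ under $\Psi_\gamma(\lambda)=\lambda+\gamma P(\lambda,s(\lambda)^2)$.
* **(IV)** If $\Psi_\gamma$ is nonsingular on $\Xi$, then it is one-to-one there.

They assert this in two settings. The *elliptic setting* is $\alpha=\beta$ and $\mathcal B=\mathbb C$ (their Theorem 1.3 and §7). The *triangular setting* is $\alpha\ne\beta$ and $E=\phi$ on $W^*(x)$ (their Theorem 1.2 and Corollary 1.4).

The case $x=0$ is due to Aagaard–Haagerup [AH] and Belinschi–Śniady–Speicher [BSS]. Push-forward theorems for self-adjoint $x$ were found by Ho–Zhong [HZ] and Hall–Ho [HH]. Zhong [Z] proved the density formula and (III) for bounded $x$ in the elliptic setting. He conjectured [Z, §1.2] that $\Psi_\gamma$ is a homeomorphism of $\mathbb C$ for $|\gamma|<t$, and verified this for self-adjoint and $R$-diagonal $x$.

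Later work treats the edge of $\mu_{x+c_t}$ [EJ], general variance profiles with $x\in\mathcal B$ [AK], and matrix coefficients [K]. I know of no treatment of (I)–(IV) in the above generality other than [BYZ].

### Results

Let $p=\partial U_{x+g_0}$ be the Cauchy transform of $\mu_0$, initially a distribution. Put $\Phi_\gamma(\lambda)=\lambda+\gamma p(\lambda)$.

**Theorem 1.** *For every $x$ as above:*

1. *The distribution $p$ is a $1/r$-Lipschitz function on $\mathbb C$, and $\mu_0$ has a density bounded by $1/(\pi r)$.*
2. *For $|\gamma|<r$, the map $\Phi_\gamma$ is a bi-Lipschitz homeomorphism of $\mathbb C$. For $|\gamma|=r$ its fibres are convex, so it is one-to-one on the set where it has a nonsingular derivative.*
3. *For all $|\gamma|\le r$, we have $\mu_\gamma=(\Phi_\gamma)_*\mu_0$.*

**Theorem 2.** *Suppose that $\alpha=\beta$ or that $x$ commutes with $\mathcal B$. Then $p(\lambda)=P(\lambda,s(\lambda)^2)$, and (I)–(IV) hold. Moreover $\mu_0(\Xi)=1$, and $\Psi_\gamma$ is a bi-Lipschitz homeomorphism of $\mathbb C$ for $|\gamma|<t$.*

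This contains the elliptic theorem of [BYZ] at full strength, as well as Zhong's conjecture. The triangular theorem cannot be proved as printed.

**Proposition 3.** *In the triangular setting, (II) and (III) fail for $\alpha=2$, $\beta=1$ and $x$ a standard circular operator $*$-free from the algebra generated by $\mathcal B$ and the $g_\gamma$.*

The other two assertions survive.

**Proposition 4.** *Assertions (I) and (IV) hold in the triangular setting with no extra hypothesis. In fact $p$ is $1/t$-Lipschitz for every $x$. Hence, when $\alpha\neq\beta$, every $\Phi_\gamma$ with $|\gamma|\le r$ is a homeomorphism.*

### What is simpler

Sections 2–4 prove Theorems 1 and 2. Sections 5 and 6 settle the printed triangular statement and are not needed for those theorems.

The new idea is Step 2 of Section 3, where the Lipschitz bound comes from choosing $\gamma$ suitably. That bound gives absolute continuity, the density bound, uniform convergence of the regularizations, and injectivity. In [BYZ] these require an analysis of implicit equations as $\varepsilon\to0$, a computation and estimate of the regularized density, and a smooth extension argument.

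We also replace their unbounded subordination theory by a short lemma that needs no truncation. The Earle–Hamilton and Borsuk–Ulam theorems, the determinant formula for $x+c_t$, and results on the support of $\mu_x$ are not needed. No result of [BYZ] or [Z] is used.

Several ideas are borrowed. Hermitization is used as in [BSS]. Identity (4) appears in [Z, BYZ], and (5) is a differential version of their argument with Green's formula. The exponentials in Section 4 come from [AH, BSS, BYZ].

## 2. A resolvent lemma

Put $H(y)=\begin{pmatrix}0&y\\y^*&0\end{pmatrix}$, $X=H(x)$ and $Y_\gamma=H(g_\gamma)$. We apply $E$ to matrices entrywise. Unbounded operators are added and multiplied in the $*$-algebra of affiliated operators.

If $e_1,e_2\in\mathcal B$ are positive, $e_1e_2=v$, and **$e_1,e_2$ commute with $x$**, then direct multiplication gives

$$\begin{pmatrix}ie_1&a\\a^*&ie_2\end{pmatrix}^{-1}=\begin{pmatrix}-ie_2k^{-1}&ah^{-1}\\a^*k^{-1}&-ie_1h^{-1}\end{pmatrix}.\tag{1}$$

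The off-diagonal entries are adjoint to each other. Take $e_1=e_2=\sqrt v$ and differentiate the inverse. This shows that $P$ and $D$ are smooth, and that

$$\bar\partial P=v\,\phi(h^{-1}k^{-1})>0.\tag{2}$$

We write $P_y,D_y$ when $x$ is replaced by $y$. We use two standard facts.

**Regularization** (see [HS, §2]). If $\phi(\log^+|y|)<\infty$, then $U_y$ is subharmonic and $\mu_y$ is a probability measure. The real function $\phi\log(|\lambda-y|^2+v)$ has $\lambda$-derivative $P_y$ and $v$-derivative $D_y$, and it decreases to $U_y$ as $v\downarrow0$. Hence $P_y(\cdot,v)\to\partial U_y$ in distributions. The positive measures with densities $\pi^{-1}\bar\partial P_y(\cdot,v)$ therefore converge vaguely to $\mu_y$.

**The Wick rule.** Let $Y=Y_\gamma$, and let $\eta=\eta_\gamma$ be the positive map

$$\eta_\gamma(b)=E(YbY)=\begin{pmatrix}Kb_{22}&\gamma\phi(b_{21})\\ \bar\gamma\phi(b_{12})&K^{\mathsf T}b_{11}\end{pmatrix},\qquad b\in M_2(\mathcal B).\tag{3}$$

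For $A_j\in M_2(\mathcal C)$, the moment $E(A_0YA_1\cdots YA_n)$ is a sum over the noncrossing pairings of the $n$ letters $Y$. To evaluate a pairing, repeatedly replace an innermost pair $YAY$ by $\eta(EA)$, and apply $E$ at the end. This is the moment–cumulant formula with vanishing mixed cumulants [S], applied entrywise.

Let $\mathbb H$ be the set of $b\in M_2(\mathcal B)$ whose imaginary part is positive and invertible. If $b\in\mathbb H$ and $Z$ is self-adjoint, possibly unbounded, then $(b-Z)^{-1}$ is bounded and has imaginary part $\le0$.

**Lemma 5.** *Let $b,\omega\in\mathbb H$ and $m\in M_2(\mathcal B)$ satisfy $b=\omega+\eta(m)$. Then*

$$m=E[(\omega-X)^{-1}]\iff m=E[(b-X-Y)^{-1}].$$

This is the familiar subordination relation for a semicircular element. The cancellation in our proof is the operator-valued form of the fact that nonconstant Chebyshev polynomials have semicircular mean zero.

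*Proof.* ($\Rightarrow$) Put $M=(\omega-X)^{-1}\in M_2(\mathcal C)$ and

$$F(\theta)=E[(\omega+\theta^2\eta(m)-X-\theta Y)^{-1}].$$

For $\theta\in[-1,1]$ we have $\omega+\theta^2\eta(m)=(1-\theta^2)\omega+\theta^2b\in\mathbb H$, so $F$ is real analytic there. For small $\theta$,

$$F(\theta)=\sum_{j\ge0}E\big[\big(\theta MY-\theta^2M\eta(m)\big)^jM\big].$$

The words contributing to $\theta^n$ arise from $(MY)^nM$ as follows: choose a set $S$ of disjoint pairs of consecutive $Y$'s, and replace each chosen $YMY$ by $-\eta(m)$. Since $\eta(m)=\eta(EM)$, the expectation of such a word is $(-1)^{|S|}$ times the sum of those Wick terms of $(MY)^nM$ whose pairing contains $S$.

A pairing with $\ell$ consecutive pairs therefore receives total weight $(1-1)^\ell$. Every nonempty noncrossing pairing has $\ell\ge1$, so all coefficients with $n\ge1$ vanish. Hence $F(1)=F(0)=m$.

($\Leftarrow$) For real $\theta$ put $G(\theta)=E[(b-X-\theta Y)^{-1}]$. Then $b-\theta^2\eta(G(\theta))\in\mathbb H$, so both sides of

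$$G(\theta)=E[(b-\theta^2\eta(G(\theta))-X)^{-1}]$$

are real analytic on $\mathbb R$. For small $\theta$, the implicit function theorem gives a solution $m_\theta$ of $m_\theta=E[(b-\theta^2\eta(m_\theta)-X)^{-1}]$ near $G(0)$. The first part, applied to $\theta Y$, gives $m_\theta=G(\theta)$. So the displayed identity holds near $0$, and hence at $\theta=1$. ∎

## 3. Proof of Theorem 1

For $\varepsilon>0$ put $p^\gamma_\varepsilon=P_{x+g_\gamma}(\cdot,\varepsilon^2)$ and $p_\varepsilon=p^0_\varepsilon$.

**Step 1: the basic identity.** Fix $\lambda$ and set

$$b=i\varepsilon+H(\lambda),\qquad m=E[(b-X-Y_0)^{-1}],\qquad \omega=b-\eta_0(m)\in\mathbb H.$$

Lemma 5 for $Y_0$ gives $m=E[(\omega-X)^{-1}]$. By (1) for $x+g_0$, we have $\phi(m_{21})=\overline{\phi(m_{12})}=p_\varepsilon(\lambda)$. Hence (3) gives

$$\omega+\eta_\gamma(m)=i\varepsilon+H(\lambda+\gamma p_\varepsilon(\lambda)).$$

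Apply Lemma 5 for $Y_\gamma$ and take the trace of the $(2,1)$ entry:

$$p_\varepsilon^\gamma\big(\lambda+\gamma p_\varepsilon(\lambda)\big)=p_\varepsilon(\lambda)\qquad(\lambda\in\mathbb C,\ |\gamma|\le r).\tag{4}$$

**Step 2: the Lipschitz bound.** Suppose that $\lambda\ne\lambda'$ and $|p_\varepsilon(\lambda)-p_\varepsilon(\lambda')|\ge|\lambda-\lambda'|/r$. Then

$$\gamma=-\frac{\lambda-\lambda'}{p_\varepsilon(\lambda)-p_\varepsilon(\lambda')}$$

satisfies $|\gamma|\le r$ and $\lambda+\gamma p_\varepsilon(\lambda)=\lambda'+\gamma p_\varepsilon(\lambda')$. Now (4) gives $p_\varepsilon(\lambda)=p_\varepsilon(\lambda')$, a contradiction. So every $p_\varepsilon$ is $1/r$-Lipschitz.

Uniformly Lipschitz functions that converge in distributions converge locally uniformly, as one sees by mollifying. Thus $p_\varepsilon\to p$ locally uniformly, and $p$ is $1/r$-Lipschitz. Since $\mu_0=\pi^{-1}\bar\partial p$, part 1 follows.

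**Step 3: injectivity.** The fibre $\Phi_\gamma^{-1}(z)$ is the fixed-point set of $\lambda\mapsto z-\gamma p(\lambda)$.

If $|\gamma|<r$, this map is a contraction, so $\Phi_\gamma$ is bijective. Also $\Phi_\gamma$ changes distances by a factor between $1-|\gamma|/r$ and $1+|\gamma|/r$.

If $|\gamma|=r$, the map is $1$-Lipschitz. A $1$-Lipschitz map of the plane that fixes two points fixes the segment between them. So the fibres are convex, and a fibre containing a nonsingular point is a singleton. This proves part 2.

**Step 4: the push-forward.** By (4), the smooth map $\Phi^\varepsilon=\mathrm{id}+\gamma p_\varepsilon$ has the smooth left inverse $\mathrm{id}-\gamma p^\gamma_\varepsilon$. It is therefore a diffeomorphism onto an open set. It is proper because $p_\varepsilon$ is bounded, so its image is also closed and equals $\mathbb C$. By (4) again,

$$(\Phi^\varepsilon)^*(dp^\gamma_\varepsilon\wedge dz)=dp_\varepsilon\wedge(d\lambda+\gamma\,dp_\varepsilon)=dp_\varepsilon\wedge d\lambda.\tag{5}$$

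In other words, $(\bar\partial p_\varepsilon^\gamma)(\Phi^\varepsilon)\cdot\operatorname{Jac}\Phi^\varepsilon=\bar\partial p_\varepsilon$. Both $\bar\partial$-derivatives are positive by (2). So the measures $\mu_\gamma^\varepsilon$ with densities $\pi^{-1}\bar\partial p^\gamma_\varepsilon$ satisfy $\mu_\gamma^\varepsilon=\Phi^\varepsilon_*\mu_0^\varepsilon$.

For $f,\chi\in C_c(\mathbb C)$ with $f\ge0$ and $0\le\chi\le1$, it follows that

$$\int f\,d\mu_\gamma^\varepsilon\ge\int\chi\cdot(f\circ\Phi^\varepsilon)\,d\mu_0^\varepsilon.$$

Let $\varepsilon\to0$, using Step 2, and then let $\chi\uparrow1$. This gives $\mu_\gamma\ge(\Phi_\gamma)_*\mu_0$. Both are probability measures, so they are equal. ∎

## 4. Proof of Theorem 2

**Step 1: the formula for $p$.** Fix $\lambda$ and $v>s(\lambda)^2$, so that $D=D(\lambda,v)\in(0,1/t)$. We choose $e_1,e_2$ as in (1) and put

$$\omega=\begin{pmatrix}ie_1&\lambda\\ \bar\lambda&ie_2\end{pmatrix},\qquad m=E[(\omega-X)^{-1}].$$

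The choice will ensure that, for a scalar $\varepsilon>0$,

$$\omega+\eta_0(m)=i\varepsilon+H(\lambda).\tag{6}$$

If $\alpha=\beta$, take $e_1=e_2=\sqrt v$. By (1) and (3), equation (6) holds with $\varepsilon=\sqrt v\,(1-tD)$.

Now suppose that $\nu=\alpha-\beta\ne0$ and that $x$ commutes with $\mathcal B$. Then $\mathcal B$ is central in $\mathcal C$. Since $h^{-1}$ and $k^{-1}$ are unitarily conjugate in $\mathcal C$, they have the same expectation $w\in\mathcal B$, and $\int_0^1w=D$. Take

$$e_2(u)=\sqrt v\,\exp\Big(\nu\int_0^uw-\frac{\nu D}2\Big),\qquad e_1=v/e_2.$$

By (1), $m_{11}=-ie_2w$ and $m_{22}=-ie_1w$. Since $e_1w=-e_1'/\nu$ and $e_2w=e_2'/\nu$, integration gives

$$e_1-K(e_1w)=e_2-K^{\mathsf T}(e_2w)=\sqrt v\;\frac{\alpha e^{-\nu D/2}-\beta e^{\nu D/2}}{\nu}=:\varepsilon.$$

This is (6).

In both cases $\varepsilon=\sqrt v\,\psi(D)$, where $\psi$ decreases strictly from $\psi(0)=1$ to $\psi(1/t)=0$. So $\varepsilon>0$, and Lemma 5 yields

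$$p_\varepsilon(\lambda)=\phi(m_{21})=P(\lambda,v).$$

Let $v\downarrow s(\lambda)^2$. If $\lambda\in\Xi$, then $D\to1/t$. If $\lambda\notin\Xi$, then $v\to0$, and $a^*k^{-1}\to a^{-1}$ in $L^2$ by dominated convergence. In either case $\varepsilon\to0$, so $p(\lambda)=P(\lambda,s(\lambda)^2)$.

Thus $\Phi_\gamma=\Psi_\gamma$, and Theorem 1 gives (III) and (IV).

The formula for $p$ depends only on $x$ and $t$. So $p$ is also the Cauchy transform of $\mu_{x+c_t}$, where $c_t$ is $*$-free from $x$, and therefore $\mu_0=\mu_{x+c_t}$. Theorem 1 in the elliptic setting, where $r=t$, now gives the density bound $1/(\pi t)$. It also gives the homeomorphism property for $|\gamma|<t$.

**Step 2: the density on $\Xi$.** The set $\Xi=\bigcup_{v>0}\{D(\cdot,v)>1/t\}$ is open. Since $\partial_vD=-\phi(h^{-2})<0$, the function $v=s(\lambda)^2$ is smooth on $\Xi$, with $\bar\partial v=-\bar\partial D/\partial_vD$.

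The functions $P$ and $D$ are derivatives of one real function, so $\bar\partial D=\overline{\partial_vP}=-\phi(ah^{-2})$. Together with (2), this gives

$$\bar\partial p=\bar\partial P-\frac{|\partial_vP|^2}{\partial_vD}=\pi\rho>0\qquad\text{on }\Xi.$$

**Step 3: no mass outside $\Xi$.** For $\lambda\in\Xi^c$ put $R_\lambda=(\lambda-x)^{-1}$. Then $\|R_\lambda\|_2^2\le1/t$ and $p(\lambda)=\phi(R_\lambda)$.

Let $\lambda'\to\lambda$ within $\Xi^c$. The identity $R_{\lambda'}-R_\lambda=(\lambda-\lambda')R_\lambda R_{\lambda'}$ shows that $R_{\lambda'}\to R_\lambda$ in $L^1$. By boundedness, the convergence is also weak in $L^2$. Hence

$$\frac{p(\lambda')-p(\lambda)}{\lambda'-\lambda}=-\phi(R_\lambda R_{\lambda'})\longrightarrow-\phi(R_\lambda^2).$$

Almost every $\lambda\in\Xi^c$ is both a density point of $\Xi^c$ and a point where the Lipschitz function $p$ is differentiable. Such a point can be approached within $\Xi^c$ in every limiting direction. The limit above does not depend on the direction, so $\bar\partial p(\lambda)=0$.

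Therefore $\mu_0$ has density $\rho\,1_\Xi$ and support $\overline\Xi$. This completes (I) and (II). ∎

## 5. The counterexample: proof of Proposition 3

First apply Theorem 2 with $x=0$. It shows that the Brown measure of $g_{\alpha,\beta,0}$ is uniform on the disc $|\lambda|^2<t$, with Cauchy transform $\bar\lambda/t$ there.

Now let $\alpha=2$ and $\beta=1$, so that $t=1/\log2$. Let $x$ be standard circular and $*$-free from an algebra $\mathcal M$ containing $\mathcal B$ and the $g_\gamma$. Then $E=\phi$ on $W^*(x)$.

By [NSS, §3], this scalar freeness makes $W^*(\mathcal B,x)$ free from $\mathcal M$ over $\mathcal B$. The same source shows that the $\mathcal B$-valued cumulants of $x$ are its scalar cumulants, with each inserted $f\in\mathcal B$ replaced by $\phi(f)$. So all hypotheses of [BYZ, Theorem 1.2] hold, and $x$ has the cumulants of $g_{1,1,0}$. This is an instance of the construction in [BYZ, §4.1].

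Cumulants add, so $x+g_{2,1,0}$ has the distribution of $g_{3,2,0}$. Thus $\mu_0$ is uniform on the disc of squared radius

$$t_1=\frac1{\log(3/2)}=2.466\ldots$$

On the other hand, $x+c_t$ is circular of variance $1+t$. By Theorem 2 in the elliptic setting, $\overline\Xi$ is the disc of squared radius

$$t_2=1+\frac1{\log2}=2.442\ldots,$$

and $\rho=1/(\pi t_2)$. So each clause of (II) fails.

Near $0$ we have $\Phi_\gamma(\lambda)=\lambda+\gamma\bar\lambda/t_1$ and $\Psi_\gamma(\lambda)=\lambda+\gamma\bar\lambda/t_2$. For $0<|\gamma|<r$ both maps are homeomorphisms of $\mathbb C$, and their Jacobians near $0$ are different constants. They therefore push $\mu_0$ to different measures. By Theorem 1, (III) fails. ∎

**An independent check.** Let $T$ be the quasinilpotent DT operator. By [AH, §4], the Brown measure of the free sum $T+c_\tau$ is uniform on the disc of squared radius $1/\log(1+1/\tau)$. The operator $g_{2,1,0}$ is distributed as $T+c_1$. Adding a free $c_1$ gives $T+c_2$, which again yields $t_1$.

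**The source of the error.** The formula for $G_X$ preceding Proposition 4.2 of [BYZ] is the expectation of (1). It is used there with nonconstant $e_1,e_2\in\mathcal B$, although $x$ is not assumed to commute with them.

## 6. The remaining assertions: proof of Proposition 4

Let $\alpha\ne\beta$. The map $\Psi_\gamma$ depends only on $x,t,\gamma$, and $|\gamma|\le r<t$. It is therefore a homeomorphism by the elliptic case of Theorem 2. This gives (IV).

Take $m,\omega$ from Step 1 of Section 3, and let $M=(\omega-X)^{-1}$. By (1) for $x+g_0$, we have $m_{12}=\overline{m_{21}}$ and $m_{jj}=-iq_j$, where $q_j>0$ almost everywhere and $\int q_1=\int q_2=:q$. Thus

$$W:=\operatorname{Im}\omega=\operatorname{diag}(e_1,e_2),\qquad e_1=\varepsilon+Kq_2,\quad e_2=\varepsilon+K^{\mathsf T}q_1.$$

Since $e_1'=-(\alpha-\beta)q_2$ and $e_2'=(\alpha-\beta)q_1$,

$$\int\frac{q_2}{e_1}=\int\frac{q_1}{e_2}=\frac1{\alpha-\beta}\log\frac{\varepsilon+\alpha q}{\varepsilon+\beta q}\le\frac1t.\tag{7}$$

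**The constant $1/t$.** Let a dot denote the derivative in $\lambda$ along a unit direction, so that $\dot m=-E(M\dot\omega M)$. Equip $M_2(\mathcal A)$ with the trace $\operatorname{Tr}A=\phi(A_{11}+A_{22})$. Since $E(MWM^*)=-\operatorname{Im}m=\operatorname{diag}(q_1,q_2)$, every $B\in M_2(\mathcal B)$ satisfies

$$N(B)^2:=\|W^{-1/2}BMW^{1/2}\|_2^2=\sum_{j,l}\int|B_{jl}|^2\frac{q_l}{e_j}.$$

By Cauchy–Schwarz, $|\operatorname{Tr}(B\dot m)|\le N(B)N(\dot\omega)$. Taking the supremum over $N(B)\le1$ and using (7), we get

$$\sum_j\int\frac{\dot q_j^2e_j}{q_j}+\int|\dot m_{21}|^2\Big(\frac{e_1}{q_2}+\frac{e_2}{q_1}\Big)\le\sum_j\int\frac{\dot e_j^2q_j}{e_j}+\frac2t<\infty.\tag{8}$$

Cauchy–Schwarz for the kernel of $K$ gives $\dot e_1^2=(K\dot q_2)^2\le e_1K(\dot q_2^2/q_2)$. Since $K^{\mathsf T}q_1\le e_2$, it follows that

$$\int\frac{\dot e_1^2q_1}{e_1}\le\int\frac{\dot q_2^2e_2}{q_2}.$$

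The same holds with the indices exchanged, so both sums may be dropped from (8). By (7) and Cauchy–Schwarz, the remaining integral is at least $2t|\int\dot m_{21}|^2=2t|\dot p_\varepsilon|^2$.

Hence $|\dot p_\varepsilon|\le1/t$, and $p$ is $1/t$-Lipschitz. The density bound and the homeomorphism property follow as in Section 3.

**Positivity on $\Xi$.** Now assume $E=\phi$ on $W^*(x)$. We split off a circular summand, an idea also used in [BYZ, §4.1]. Fix $0<\tau<\min(\alpha,\beta)$. By additivity of cumulants, as in Section 5, we may realize $g_0=\hat g+c_\tau$. Here $\hat g=g_{\alpha-\tau,\beta-\tau,0}$ is free from $x$ over $\mathcal B$, and $c_\tau$ is $*$-free from $W^*(\mathcal B,x,\hat g)$.

Apply Theorem 2 to $\hat x=x+\hat g$ and $c_\tau$. It shows that $\mu_0$ has a smooth positive density on the corresponding open set $\hat\Xi$. It remains to prove that $\Xi\subset\hat\Xi$.

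Let $\lambda\notin\hat\Xi$. Step 1 of Section 4 gives

$$q=\sqrt v\,D_{\hat x}(\lambda,v)\le\sqrt v/\tau\qquad\text{at}\qquad\varepsilon=\sqrt v\,\big(1-\tau D_{\hat x}(\lambda,v)\big).$$

Let $v\to0$. Then $\varepsilon,q\to0$, so $\delta:=\|e_1e_2\|_\infty\to0$.

Put $\tilde a=e_2^{1/2}ae_2^{-1/2}$, and let $\sigma,\tilde\sigma$ be the singular value functions of $a,\tilde a$ on $(0,1)$. The Schur complement formula $M_{11}=-i(e_1+ae_2^{-1}a^*)^{-1}$ and (7) give

$$\frac1t\ge\int\frac{q_1}{e_2}=\phi\big((e_1e_2+\tilde a\tilde a^*)^{-1}\big)\ge\int_0^1\frac1{\delta+\tilde\sigma^2}.$$

Set $\kappa^2=\min(\alpha,\beta)/\max(\alpha,\beta)$. Then $\kappa^2\le\inf e_2/\sup e_2$, so $\kappa\sigma\le\tilde\sigma\le\sigma/\kappa$. The upper bound and $\delta\to0$ show that $R=a^{-1}$ exists in $L^2$. The lower bound and dominated convergence then give

$$\|\tilde a^{-1}\|_2^2\le\frac1t+\int_0^1\Big(\frac1{\kappa^2\sigma^2}-\frac1{\delta+\kappa^2\sigma^2}\Big)=\frac1t+o(1).$$

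Finally, the commutator $L=[\log e_2,\,\cdot\,]$ is bounded and self-adjoint on $L^2$. Since $e^L\ge1+L$,

$$\|\tilde a^{-1}\|_2^2=\langle e^LR,R\rangle\ge\|R\|_2^2+\phi\big((RR^*-R^*R)\log e_2\big)=\|R\|_2^2.$$

The last equality holds because $E=\phi$ on $L^1(W^*(x))$. Therefore $\|R\|_2^2\le1/t$, which means $\lambda\notin\Xi$. ∎
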